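\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title{Knots of codimension two are determined by a projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Cset}{\mathbf{C}}
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\co}{\colon\thinspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}\sloppy

\begin{abstract}
We show that every closed connected $n$-manifold embedded in $(n+2)$-space, $n\ge2$, can be isotoped so that its generic projection to $(n+1)$-space, with no crossing information, determines it up to isotopy and reflection. In particular, every non-trivial $2$-knot has a diagram which no crossing changes turn into a diagram of the unknot. This settles the case left open by Ogasa, who found such diagrams for certain knots of dimension at least three. For orientable surfaces the projection can be taken to be an immersion. We also show that the $2$-twist-spun trefoil projects to an immersed sphere with a single double curve.
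\end{abstract}
\maketitle

\section{Introduction}
A generic closed curve in the plane is always the projection of an unknotted circle. Takase \cite[\S3]{takase} proved a counterpart for Haefliger knots: an immersion $S^3\looparrowright\Rset^5$ with even Smale invariant is regularly homotopic to the projection of the unknot in $\Rset^6$. The regular homotopy cannot be omitted, since some embeddings $S^3\hookrightarrow\Rset^5$ stay knotted in $\Rset^6$ \cite[\S4]{takase}, and all lifts of an embedding are isotopic.

We treat codimension two and allow no deformation of the projection. Giller \cite{giller} and Carter and Saito \cite{cs2} studied which generic surfaces in $\Rset^3$ lift to embeddings in $\Rset^4$. Ogasa \cite{ogasa} constructed, for each $n\ge3$, a projection of an $n$-knot which is not the projection of any unknotted sphere, and left open the case $n=2$. That case asks whether every diagram of a $2$-knot can be unknotted by changing crossings along its double curves. This can be done for special classes of diagrams \cite{tanaka,ay}. To our knowledge the general problem has remained open.

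Behind it lies a broader question: \textit{how much of a knot can be recorded by a projection alone?} In Theorem~\ref{thm:main} we show that, in every dimension $n\ge2$, all of it can. Every knot has a generic projection whose lifts are all isotopic to that knot or to its mirror image. Thus the answer to Ogasa's problem is negative, and every non-trivial knot provides a counterexample (Corollary~\ref{cor:unknot}). For a surface with zero normal Euler number, the projection can be chosen to be an immersion (Theorem~\ref{thm:imm}).

The proof uses moves which can be undone whatever crossing information is put on the resulting projection (\S\ref{sect:lifts}). With them we insert a new sheet between the two branches of each component of the double point set. The order of the two branches then follows by transitivity from two new crossings, and we connect all these new crossings to one another (\S\ref{sect:proj}). The connecting move is an $n$-dimensional form of Carter and Saito's cancellation of branch points \cite{cs1}. For surfaces, it is a composite of Roseman's moves \cite{roseman}. We also use the familiar device of pushing an intersection point off the edge of a disc by a finger move.

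In \S\ref{sect:spun} we give explicit examples with only one double curve. That section does not depend on \S\ref{sect:proj}.

Manifolds and maps are of class $C^\infty$, and corners are rounded where necessary. Throughout, $M$ is a closed connected manifold of dimension $n\ge2$, not necessarily orientable. A \textit{knot} is an embedding
\[
F=(f,h)\co M\hookrightarrow\Rset^{n+1}\times\Rset .
\]
We call $f$ its \textit{projection} and $h$ its \textit{height}. Its \textit{mirror image} is $(f,-h)$. Two knots are \textit{equivalent} if an ambient isotopy carries the image of one to the image of the other.

\section{Lifts of a projection and their signs}\label{sect:lifts}
The differential of a projection $f$ has kernel of dimension at most one. Hence a small perturbation makes $f$ a Morin map with normal crossings \cite{morin,gg}. We call such a map \textit{generic}, and we assume from now on that projections are generic, except during an isotopy. For $n=2$ this means that $f$ has only transverse double and triple points and isolated branch points. We use three standard properties.

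\begin{itemize}
\item[(G1)] The \textit{double pairs}, that is, the pairs $(x,y)$ with $x\ne y$ and $f(x)=f(y)$, form an $(n-1)$-manifold with finitely many components. Each component contains an \textit{ordinary} pair, for which $x$ and $y$ are regular and are the only preimages of $f(x)$.
\item[(G2)] Every direction in the kernel of $df$ is a limit of directions of chords joining double pairs.
\item[(G3)] The singular values and the points with at least three preimages form a closed stratified subset of $\Rset^{n+1}$ of codimension at least three. We call it the \textit{exceptional set}. Outside it, the double points form a submanifold of codimension two.
\end{itemize}

A singular point is \textit{ordinary} if it is the only preimage of its image and $f$ has near it the form
\begin{equation}\label{eq:umbrella}
(u,t)\longmapsto(u^3-t_1u,\;u^2,\;t),\qquad t=(t_1,\dots,t_{n-1}).
\end{equation}
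The double pairs in this chart are $u=\pm\sqrt{t_1}$. We always choose the chart so that the branch $u>0$ is the higher one.

When $n=2$, such a branch point has a \textit{sign}. It is the sign of the crossing of the kink seen in a nearby plane transverse to the double curve, this plane being co-oriented away from the branch point. Two branch points have the same sign exactly when their charts \eqref{eq:umbrella} induce the same orientation of $\Rset^3$. The sum of the signs is, up to a sign convention, the normal Euler number of the surface \cite{cs1}.

\begin{defn}\label{def:sign}
Let $F=(f,h)$ be a knot. A \textit{double component} of $F$ is a component of
\[
\Delta^+(F)=\{(x,y)\in M\times M\mid f(x)=f(y),\ h(x)>h(y)\}.
\]
A \textit{lift} of $f$ is a function $g\co M\to\Rset$ such that $(f,g)$ is an embedding. Its \textit{sign} at $(x,y)\in\Delta^+(F)$ is the sign of $g(x)-g(y)$. This is constant on each double component.
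\end{defn}

Thus passing from $h$ to $g$ changes the crossings along the components on which $g$ is negative.

\begin{lem}\label{lem:convex}
Let $g_0$ be a lift of $f$ and let $U\subset\Rset^{n+1}$ be open. Let $g_1$ be a function on $f^{-1}(U)$ such that $(f,g_1)$ is an injective immersion and $g_1$ has the same signs as $g_0$ over $U$. If $\chi\co\Rset^{n+1}\to[0,1]$ has support in $U$, then
\[
g=(1-\chi\circ f)\,g_0+(\chi\circ f)\,g_1
\]
is a lift with the same signs as $g_0$, and $(f,g)$ is equivalent to $(f,g_0)$.

In particular, if a lift $g$ has the same sign $\varepsilon$ on all double components, then $(f,g)$ is equivalent to $(f,\varepsilon h)$.
\end{lem}

\begin{proof}
For a double pair, $g(x)-g(y)$ is a convex combination of two non-zero numbers of the same sign. If $\xi\ne0$ and $df(\xi)=0$, then $dg(\xi)$ is a convex combination of $dg_0(\xi)$ and $dg_1(\xi)$. These are non-zero, and have the same sign by (G2). So $g$ is a lift. Replacing $\chi$ by $s\chi$, $0\le s\le1$, gives an isotopy. For the last assertion take $\chi=1$.
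\end{proof}

We will modify a knot while keeping track of the signs at finitely many places.

\begin{defn}\label{def:refine}
Let $W\subset\Delta^+(F)$ be a finite set of ordinary pairs. We call these pairs and their images \textit{marked}. A knot $F'=(f',h')$ is a \textit{refinement} of $F$ relative to $W$ if the following hold.
\begin{itemize}
\item[(1)] The knot $F'$ is equivalent to $F$. We have $f'=f$ near both points of each marked pair, and the marked pairs are ordinary pairs in $\Delta^+(F')$.
\item[(2)] For every lift $g'$ of $f'$ there is a lift $g$ of $f$, with the same signs as $g'$ on $W$, such that $(f,g)$ is equivalent to $(f',g')$.
\end{itemize}
\end{defn}

A refinement of a refinement is again a refinement. We now describe two ways of producing them. A set of marked pairs is fixed throughout.

\subsection{Pushing a disc across a ball}\label{subsect:ball}
Let $D\subset M$ be an $n$-disc whose image contains no singular value and no multiple point. Let $N\subset\Rset^{n+1}$ be an $(n+1)$-ball whose boundary is the union of $f(D)$ and another $n$-disc $S$. Suppose that, near $f(D)$, the ball is a collar $f(D)\times[0,1)$ on one side of the sheet. Put
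\[
E=f^{-1}(N)\smallsetminus D .
\]
We make the following assumptions.
\begin{itemize}
\item[(a)] The ball $N$ misses the exceptional set. The disc $S$ misses the marked points and, away from its boundary, is transverse to $f$ and to the double point set.
\item[(b)] Each component of $E$ has non-empty connected boundary. Each component of the intersection of $N$ with the double point set meets $S$.
\item[(c)] A function $H\co N\to\Rset$ is given with $H\circ f=h$ on $D$ and $H\circ f\ne h$ at every point of $E$.
\end{itemize}
The graph of $H$ is a ball in $\Rset^{n+2}$ which meets $F(M)$ exactly in $F(D)$. Pushing $F(D)$ across it to the graph of $H|_S$, we obtain an equivalent knot $F'$ with generic projection. All old double components survive. There is one new double component for each component $E_i$ of $E$, and it is a copy of $\partial E_i$.

\begin{prop}\label{prop:ball}
The knot $F'$ is a refinement of $F$.
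\end{prop}

\begin{proof}
Let $g'$ be a lift of $f'$. There are no multiple or singular points over a neighbourhood of $f(D)$, so we may assume that $g'$ vanishes over such a neighbourhood. Define $g$ to be $g'$ outside $D$ and zero on $D$. This is a lift of $f$ with the required signs. The values of $g'$ on the new sheet define a function $G\co S\to\Rset$.

For each component $E_i$ of $E$, the function $g-G\circ f$ is nowhere zero on $\partial E_i$. By (b) it has a constant sign $s_i$ there. We claim that $G$ extends over $N$, as a function vanishing near $f(D)$, so that
\begin{equation}\label{eq:ineq}
s_i\,(g-G\circ f)>0\quad\text{on }E_i\text{ for every }i.
\end{equation}

We first check that these inequalities can be met at each point $z\in N$. By (a), $z$ has at most two preimages. A conflict could arise only if there are two, say $x\in E_i$ and $y\in E_j$, with $s_i=1$ and $s_j=-1$. In that case we need $g(x)>g(y)$. By (b) we can move $z$ within $N$, along the double point set, to a point $z'\in S$. Its preimages move to $x'\in\partial E_i$ and $y'\in\partial E_j$, and
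\[
g(x')>G(z')>g(y').
\]
The sign of $g$ is constant along a path of double pairs, so $g(x)>g(y)$.

Consequently a suitable constant satisfies \eqref{eq:ineq} near any point of $N\smallsetminus S$. Near a point of $S$, any extension of $G$ satisfies it. The conditions are convex, so a partition of unity proves the claim.

The graph of the extension is a ball which meets $(f,g)(M)$ exactly in the image of $D$. Pushing that disc across it carries $(f,g)$ to $(f',g')$.
\end{proof}

\subsection{Opening and joining double components}\label{subsect:kink}
Fix a family of proper arcs $k_\tau\co[-1,1]\to D^2$, $-1\le\tau\le1$, which describes the first Reidemeister move. The family is independent of $\tau$ near the ends of the arc. Its only singular point is at $(u,\tau)=(0,0)$, near which $k_\tau(u)=(u^3-\tau u,u^2)$. The arc $k_\tau$ is injective for $\tau\le0$ and has one transverse double point for $\tau>0$.

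Put $T=[-2,2]\times D^{n-2}$, with first coordinate $t_1$. For a function $\varphi\co T\to[-1,1]$, define
\[
f_\varphi\co[-1,1]\times T\to D^2\times T,\qquad f_\varphi(u,t)=(k_{\varphi(t)}(u),t).
\]
Its self-intersections are parametrised by $\{\varphi>0\}$ and its singular points by $\{\varphi=0\}$.

\begin{defn}\label{def:box}
A \textit{box of type $\varphi$} for $F$ is a copy $Q\subset\Rset^{n+1}$ of $D^2\times T$, containing no marked point, such that $f^{-1}(Q)$ is the disjoint union of the following pieces:
\begin{itemize}
\item a \textit{main sheet}, mapped by $f_\varphi$, such that at each self-intersection the point with larger $u$ is the higher one;
\item finitely many \textit{walls}, mapped diffeomorphically onto distinct slices $Q\cap\{t_1=c\}$ with $|c|<2$.
\end{itemize}
We require zero to be a regular value of $\varphi$ and of its restrictions to these slices.
\end{defn}

Let $\varphi'$ be another function satisfying this regularity condition and equal to $\varphi$ near $\partial T$. Replacing $f_\varphi$ by $f_{\varphi'}$ gives a generic map $f'$.

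\begin{prop}\label{prop:box}
The map $f'$ is the projection of a knot $F'$, equivalent to $F$ and with the same crossing information outside $Q$, for which $Q$ is a box of type $\varphi'$. If the self-intersections of its main sheet all belong to one double component of $F'$, then $F'$ is a refinement of $F$.
\end{prop}

\begin{proof}
The linear homotopy from $\varphi$ to $\varphi'$ gives a homotopy $f_s$ from $f$ to $f'$. The points which move do so within a compact set $C\subset\Int Q$. Call a lift \textit{standard} if, over a neighbourhood of $C$, it equals $u$ or $-u$ on the main sheet and equals $2$ or $-2$ on each wall. If $g$ is a standard lift of $f$ or of $f'$, then $(f_s,g)$ is an embedding for every $s$.

Each wall meets the main sheet in a connected set of double pairs. So, for any lift, it passes entirely over or entirely under the main sheet. By Lemma~\ref{lem:convex} we can therefore make $h$ standard without changing its signs. This gives $F'$.

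Under the additional hypothesis, any lift $g'$ of $f'$ has a single sign on the self-intersections of the main sheet. Hence it too can be made standard. The isotopy $(f_s,g')$, run backwards, then gives the lift required in Definition~\ref{def:refine}.
\end{proof}

This move does not change how the intersections with the walls are connected to the double pairs outside $Q$.

\begin{cor}\label{cor:open}
Suppose that a double component $A$ is a closed manifold and contains the self-intersections of a box of type $\varphi=1$ without walls. Then there is a refinement in which a disc is removed from $A$, the boundary of the disc being replaced by ordinary singular points. No other double component changes. If $n=2$, then $A$ becomes an arc whose ends are branch points of opposite signs.
\end{cor}

\begin{proof}
Choose $\varphi'$ so that $\{\varphi'\le0\}$ is a small disc in $\Int T$. The complement of a disc in $A$ is connected, so Proposition~\ref{prop:box} applies. For $n=2$, the two branch points show the same kink with opposite co-orientations.
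\end{proof}

For $n=2$ the move in the next corollary is that of \cite{cs1}. We need to know in addition that it is a refinement and creates no double component.

\begin{cor}\label{cor:join}
Let $b$ and $b'$ be distinct ordinary singular points, of opposite signs if $n=2$. Then there is a refinement in which the double components ending at $b$ and $b'$ are joined. No double component is created or divided. If $n=2$, then $b$ and $b'$ disappear and the other branch points are unchanged. If $n\ge3$, the joined component still ends at ordinary singular points.
\end{cor}

\begin{proof}
Take charts \eqref{eq:umbrella} at $b$ and $b'$. Since $M$ is connected, we can join the two points by an arc $\eta$ which, in each chart, ends along the negative $t_1$-axis. By general position, $f(\eta)$ is an embedded arc which misses the marked points, has interior disjoint from the exceptional set, and crosses the other sheets transversely.

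The two charts and a tubular neighbourhood of the middle of $f(\eta)$ fit together to form a box, provided that the framings supplied by the charts extend along $\eta$. This requires two things:
\begin{itemize}
\item[(i)] the second coordinate vector of the target points to the same side of the sheet along $\eta$ at both ends;
\item[(ii)] the coordinates $(u,t_2,\dots,t_{n-1})$ at the two ends give the same orientation of the normal bundle of $\eta$ in $M$.
\end{itemize}

The model \eqref{eq:umbrella} has the symmetry
\[
(u,t_1)\mapsto(u,2u^2-t_1),\qquad (z_1,z_2,t_1)\mapsto(-z_1,z_2,2z_2-t_1).
\]
It preserves $u$ and the orientation of the target, and reverses the orientation of the source. Hence it reverses a local co-orientation of the sheet. If (i) fails, we change the chart at $b'$ by this symmetry and reroute the end of $\eta$ inside the chart. Then (i) holds.

If $n\ge3$, we arrange (ii) by reversing $t_2$ in one chart if necessary. If $n=2$, note that the two $t_1$-axes point in opposite directions along $\eta$. Given (i), condition (ii) therefore says that the charts orient $\Rset^3$ oppositely. This is our hypothesis on the signs.

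We obtain a box with $\{\varphi>0\}=\{|t_1|>1\}$, whose walls are the sheets crossing $f(\eta)$. Choose $\varphi'$ so that $\{\varphi'>0\}$ is the union of this set and a thin tube around the $t_1$-axis. For $n=2$ this union is all of $T$. It is connected in every case, so Proposition~\ref{prop:box} applies.
\end{proof}

\section{The projection of a knot}\label{sect:proj}
This section is devoted to the following two theorems.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n\ge2$. Every embedding $F\co M\hookrightarrow\Rset^{n+2}$ is equivalent to an embedding with a generic projection $f^*\co M\to\Rset^{n+1}$ such that any embedding with projection $f^*$ is equivalent to $F$ or to its mirror image.
\end{thm}

\begin{thm}\label{thm:imm}
If $n=2$ and the normal Euler number of $F$ is zero, in particular if $M$ is orientable, then $f^*$ can be chosen to be an immersion.
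\end{thm}

The mirror image of an unknotted sphere is unknotted, so we have:

\begin{cor}\label{cor:unknot}
For $n\ge2$, every non-trivial knot $S^n\hookrightarrow\Rset^{n+2}$ has, after an isotopy, a generic projection which is not the projection of any unknotted sphere.
\end{cor}

Taniyama \cite{taniyama} ordered classical knots by inclusion of their sets of projections. In higher dimensions this order is trivial.

\begin{cor}\label{cor:order}
Suppose that every generic projection of a knot equivalent to $F$ is also the projection of a knot equivalent to $F'$. Then $F'$ is equivalent to $F$ or to its mirror image.
\end{cor}

\begin{rem}
The restrictions in Theorem~\ref{thm:main} are necessary. A knot and its mirror image have the same projection. For $n=1$, every projection lifts to the unknot. If $M$ is disconnected, every projection lifts to a split link, obtained by translating the components vertically.
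\end{rem}

In \S\ref{subsect:force} we show how to control one crossing by two double components which end at singular points. The theorems are deduced in \S\ref{subsect:proof}.

\subsection{Forcing a crossing}\label{subsect:force}

\begin{prop}\label{prop:force}
Let $(x,y)$ be a marked pair of a knot $F$. There is a refinement $F'$, with two new double components $A$ and $B$, such that the following hold.
\begin{itemize}
\item[(1)] Both $A$ and $B$ end at ordinary singular points. If $n=2$, each is an arc whose ends have opposite signs.
\item[(2)] A lift of $f'$ which has the same sign $\varepsilon$ on $A$ and $B$ has sign $\varepsilon$ at $(x,y)$.
\item[(3)] The double components and the ordinary singular points of $F$ survive unchanged in $F'$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{Step 1: a cone.}
Join $x$ to $y$ by an arc $\gamma\subset M$ in general position. Then $\lambda=f(\gamma)$ is a simple closed curve with one corner, at $q=f(x)=f(y)$. Choose a point $v\notin f(M)$ in general position, and let $X$ be the union of the segments from $v$ to the points of $\lambda$. We call these segments \textit{rays}. Thus $X$ is a $2$-complex which is star-shaped with respect to $v$. It need not be an embedded disc.

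By general position and (G3), $X$ misses the exceptional set and meets the double point set in finitely many points. Moreover,
\[
J=f^{-1}(X)
\]
is a finite graph. It consists of $\gamma$ and the curves along which the cone crosses the sheets. Some of these curves may end on $\gamma$.

All but finitely many rays are \textit{good}, in the following sense: the ray is transverse to $f$ and misses the double point set, and $X$ is, along the ray and away from $v$, a smooth surface with boundary $\lambda$. Each of the remaining rays meets $f(M)$ in a finite set. Choose a point $o\in\gamma$ whose image is the end of a good ray.

Choose a function $H\co\Rset^{n+1}\to\Rset$ such that $\psi=h-H\circ f$ has the following properties.
\begin{itemize}
\item[(i)] On $\gamma$, the function $\psi$ has a simple zero at $o$, is positive on the side of $x$, and is negative on the side of $y$.
\item[(ii)] Every edge of $J$ not contained in $\gamma$ contains a zero of $\psi$.
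\item[(iii)] The zeros of $\psi|_J$ are finite in number, simple, interior to edges, and mapped to distinct good rays.
\end{itemize}
We can arrange (i) because $h(x)>h(y)$ and $f$ identifies no other points of $\gamma$. For (ii), choose on each edge in question a point whose image has no other preimage, and alter $H$ near that image so that $\psi$ changes sign on the edge. A small perturbation then gives (iii).

\smallskip
\textit{Step 2: removing the zeros and the cycles.}
Let $w\ne o$ be a zero of $\psi|_J$. Consider the part of its ray which runs from $f(w)$ to $\lambda$. Near this segment choose coordinates $(a,\ell,z)\in\Rset\times\Rset\times\Rset^{n-1}$ such that
\[
X=\{z=0,\ \ell\le1\},
\]
the ray lies on the $\ell$-axis, the sheet through $w$ is $\{\ell=0\}$, and the other sheets crossing the segment are level sets of $\ell$. For small $\delta>0$ put
\[
N_w=\{a^2+|z|^2\le\delta^2,\ 0\le\ell\le1+\delta\},\qquad
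H_w(a,\ell,z)=H(a,\ell,z)+\psi(a,z),
\]
where $\psi(a,z)$ denotes the value of $\psi$ on the sheet $\{\ell=0\}$.

On the base of $N_w$ we have $H_w\circ f=h$. The rest of $f^{-1}(N_w)$ consists of small discs. The function $\psi$ is non-zero at their centres by (iii), so $H_w\circ f\ne h$ on them if $\delta$ is small. Also $N_w$ misses the double point set. By Proposition~\ref{prop:ball}, pushing a finger across $N_w$ gives a refinement.

The finger meets $X$ in the two segments $\{a=\pm\delta,\ z=0,\ 0\le\ell\le1\}$. On them its height differs from $H$ by $\psi(\pm\delta,0)\ne0$. So the effect on $J$ is to delete a small interval around $w$ and to lengthen the two resulting free ends. The zero $w$ disappears and no new zero is created.

Do this for every zero other than $o$, using disjoint fingers, and retain the notation $F$, $J$, $\psi$ for the result. By (ii), every edge outside the arc $\gamma$ has been cut. Hence \textit{$J$ is now a forest, and $o$ is the only zero of $\psi$ on it.} The complex $X$ still misses the exceptional set and meets the double point set in finitely many points.

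\smallskip
\textit{Step 3: a sheet between $x$ and $y$.}
On a small neighbourhood of $f(o)$ choose coordinates $(a,b,t)\in\Rset\times\Rset\times\Rset^{n-1}$, with $|a|,|b|,|t|\le2$, such that
\[
f(M)=\{b=0\},\qquad X=\{t=0,\ b\ge0\}.
\]
We may assume that the rays are the lines on which $a$ is constant, and that $a<0$ on the part of $\gamma$ leading to $x$. Delete from $X$ the two notches
\[
\{t=0,\ 0<|a|<1,\ 0\le b<1\},
\]
and call the result $X_0$. It is still star-shaped, and hence collapsible. Between the notches there remains a stem, which touches the sheet at $f(o)$. We have $f^{-1}(X_0)=\{o\}\sqcup J_0$, where $J_0$ is a forest on which $\psi$ does not vanish.

Let $N$ be a thin smooth regular neighbourhood of $X_0$, compatible with the sheets of $f$, with the tip of the stem cut off along $\{b=0\}$. Then $N$ is a ball \cite{hirsch}, attached to the sheet along the image of a small disc $D$ around $o$. For a sufficiently small $\delta>0$, we may take the section of $N$ by each plane of constant $t$, $|t|\le\delta/2$, in our chart to be
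\begin{equation}\label{eq:section}
\{|a|\ge1-\delta,\ b\ge-\delta\}\ \cup\ \{b\ge1-\delta\}\ \cup\ \{|a|\le\delta,\ b\ge0\}.
\end{equation}

The set $E=f^{-1}(N)\smallsetminus D$ is a regular neighbourhood of the forest $J_0$. Its components are therefore $n$-discs, and their boundaries are connected since $n\ge2$. The double point set meets $N$ in small discs with boundaries on the disc $S=\partial N\smallsetminus f(\Int D)$. Since $N$ is thin, $\psi$ does not vanish on $E$. Finally, we alter $H$ near $f(D)$ so that $H\circ f=h$ on $D$. All hypotheses of Proposition~\ref{prop:ball} now hold, and pushing $D$ across $N$ gives a refinement.

Let $E_+$ and $E_-$ be the components of $E$ containing $x$ and $y$. We have $\psi>0$ on $E_+$ and $\psi<0$ on $E_-$. Let $A$ and $B$ be the new double components corresponding to $\partial E_+$ and $\partial E_-$.

Move $q$ along the double point set, inside $N$, until it reaches $S$. There we find a triple point. Its preimages are $x'\in\partial E_+$, $y'\in\partial E_-$ and a point $p$ of the new sheet. They satisfy
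\[
(x',p)\in A,\qquad (p,y')\in B,
\]
and $(x',y')$ lies in the same double component as $(x,y)$. For any lift $g$,
\[
g(x')-g(y')=\bigl(g(x')-g(p)\bigr)+\bigl(g(p)-g(y')\bigr).
\]
This proves (2) for the present knot.

\smallskip
\textit{Step 4: opening $A$ and $B$.}
Consider a section with $t$ constant and $|t|\le\delta/2$. By \eqref{eq:section}, the new projection arrives from the left along $b=0$, climbs the left side of the stem, runs left along the top of the notch, and descends along $a=-1+\delta$. It crosses itself at $(-1+\delta,0)$, and this crossing belongs to $A$. The loop just described bounds the rectangle
\[
-1+\delta\le a\le-\delta,\qquad 0\le b\le1-\delta,
\]
whose interior misses the projection.

A thin neighbourhood of this rectangle, multiplied by a small disc in the $t$-space, is therefore a box of type $\varphi=1$ without walls. The other notch gives a disjoint box of the same kind for $B$. Both $A$ and $B$ are closed manifolds, so Corollary~\ref{cor:open} applies to each of them and gives (1).

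The components $A$ and $B$ remain connected, and the triple point of Step~3 lies outside the boxes. Hence (2) persists. No step has moved a double pair or a singular point of the original knot, or passed a sheet through one of its singular values. This gives (3).
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:main} and \ref{thm:imm}}\label{subsect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $F=F_0$ has generic projection. If it has no double component, Lemma~\ref{lem:convex} completes the proof. Otherwise, using (G1), mark one ordinary pair in each double component. Call these pairs $w_1,\dots,w_r$.

Apply Proposition~\ref{prop:force} successively to $w_1,\dots,w_r$. At the $i$-th stage we obtain a refinement $F_i=(f_i,h_i)$ of $F_{i-1}$ and two double components $A_i$ and $B_i$. Before continuing, mark one ordinary pair in each of them. By part (3) of the proposition, all the $A_i$ and $B_i$ survive in $F_r$, together with the singular points at which they end.

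Next join these $2r$ components into one by Corollary~\ref{cor:join}. When $n=2$, list the arcs in any order and join the positive end of each, except the last, to the negative end of the next. Let $F^*=(f^*,h^*)$ be the resulting refinement of $F_r$. It is equivalent to $F$.

Let $g^*$ be any lift of $f^*$. It has one and the same sign $\varepsilon$ at the marked pairs of all the $A_i$ and $B_i$. Going back through the refinements, we obtain lifts $g_i$ of $f_i$, for $i=r,\dots,0$, such that $(f_i,g_i)$ is equivalent to $(f^*,g^*)$ and $g_i$ has the same signs as $g^*$ at the marked pairs of $F_i$.

In particular, $g_i$ has sign $\varepsilon$ on $A_i$ and $B_i$. By Proposition~\ref{prop:force}(2) it has sign $\varepsilon$ at $w_i$. Therefore $g_0$ has sign $\varepsilon$ on every double component of $F$. By Lemma~\ref{lem:convex}, $(f,g_0)$ is equivalent to $(f,\varepsilon h)$, and hence so is $(f^*,g^*)$.
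\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Since the normal Euler number is zero, the knot $F^*$ above has equally many positive and negative branch points. Remove them in pairs by Corollary~\ref{cor:join}. The result is a refinement of $F^*$ whose projection is an immersion. Each of its lifts is equivalent to a lift of $f^*$.
\end{proof}

\section{Twist-spun knots with one double curve}\label{sect:spun}
The projection constructed above may have many double components. Crossing changes along some of them are possible, although they do not change the knot type. For the following knots we can rule out even these. Diagrams of twist-spun knots were studied by Satoh \cite{satoh}. We use the projection that comes directly from Zeeman's definition \cite{zeeman}.

\begin{prop}\label{prop:spun}
For $r\ge1$, the $r$-twist spin of a $2$-bridge knot is equivalent to a knot whose projection is a generic immersion $S^2\looparrowright\Rset^3$ with a single double curve.
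\end{prop}

\begin{proof}
Represent the $2$-bridge knot by a proper arc
\[
s\longmapsto(\zeta(s),z(s))\in\{\zeta\in\Cset\mid|\zeta|<1\}\times[-1,1],
\]
which runs from the bottom to the top and has $\zeta=0$ near its ends. We can choose it so that $z$ has just two critical points, a non-degenerate maximum followed by a non-degenerate minimum. The $r$-twist spin consists of the annulus
\[
f(s,\theta)=\Bigl(\bigl(2+\mathrm{Re}(e^{ir\theta}\zeta(s))\bigr)e^{i\theta},\;z(s)\Bigr),\qquad
h(s,\theta)=\mathrm{Im}(e^{ir\theta}\zeta(s)),
\]
and two capping discs in $\{|z|\ge1,\ h=0\}$. The discs contribute no double points. Thus $\Delta^+$ is the set of triples $(s,s',\theta)$ such that
\begin{equation}\label{eq:spun}
s\ne s',\qquad z(s)=z(s'),\qquad e^{ir\theta}\bigl(\zeta(s)-\zeta(s')\bigr)\in i\,\Rset_{>0}.
\end{equation}
This is an $r$-fold covering of $P=\{(s,s')\mid s\ne s',\ z(s)=z(s')\}$.

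Number the three monotone branches of $z$ in order. A pair of points at equal height on branches $1$ and $2$ starts at the maximum and descends to the level of the minimum. It then rises as a pair on branches $1$ and $3$. Finally it descends, as a pair on branches $2$ and $3$, to the minimum. This accounts for all pairs with $s<s'$. Hence $P$ consists of two open arcs, and $\Delta^+$ consists of $2r$ open arcs.

The double pairs are transverse, because the two critical values of $z$ are different and the argument of the last expression in \eqref{eq:spun} has non-zero derivative in $\theta$. Each arc ends at points where $z'(s)=0$ and $\mathrm{Re}(e^{ir\theta}\zeta'(s))=0$. These are Whitney branch points, since $z''(s)\ne0$ and $\zeta'(s)\ne0$. This description therefore survives a small perturbation making $f$ generic.

Orient $S^2$ and one of the double arcs. The crossing seen in a plane transverse to the arc then has a sign, which is constant along the arc. It equals the sign of the branch point at the initial end and is opposite to that at the final end. So the two ends of each arc have opposite signs. By Corollary~\ref{cor:join} we can join the $2r$ arcs cyclically. This removes all branch points and leaves one double curve.
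\end{proof}

\begin{rem}
The immersion in Proposition~\ref{prop:spun} admits exactly two choices of crossing information, and they give the knot and its mirror image. The $2$-twist spin of the trefoil is non-trivial, since its complement fibres over the circle with fibre a punctured lens space $L(3,1)$ \cite{zeeman}. This example alone answers Ogasa's problem.
\end{rem}

\end{document}
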